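\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\bf The vanishing pressure limit beyond a generic singularity:\\
singular surfaces that are not sticky}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We consider the Euler equations with pressure
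$p=\ve\rho e$ in $d\ge2$ space dimensions, for an initially cold gas whose
analytic velocity field produces a nondegenerate first singularity. Piecewise
analytic entropy solutions are constructed beyond this singularity, on a time
interval independent of $\ve$. As $\ve\to0$ they converge, at the rate $O(\ve)$,
to a flow with mass concentrated on a curved hypersurface. The particles on this
surface do not stick together. They slide without friction, and their momentum
flux contains a tangential stress. For generic data, and for all irrotational
data in this class, the limit is therefore not a weak solution of the
pressureless Euler equations. A similar result is proved for the isentropic law
$p=\ve\rho^\gamma$, with analytic data that jump across a curved hypersurface.

\section{Introduction}

We study the Cauchy problem for an ideal gas in $\R^d$, $d\ge2$:
\begin{equation}\label{E}
\left\{\begin{aligned}
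&\partial_t\rho+\dv(\rho\bv)=0,\\
&\partial_t(\rho\bv)+\dv(\rho\bv\otimes\bv)+\nabla p=0,\\
&\partial_t\big(\tfrac12\rho|\bv|^2+\rho e\big)
+\dv\big((\tfrac12\rho|\bv|^2+\rho e+p)\bv\big)=0,
\end{aligned}\right.\qquad p=\ve\rho e,
\end{equation}
\begin{equation}\label{ic}
\rho(0,x)=\bar\rho(x),\qquad \bv(0,x)=\bw(x),\qquad e(0,x)=0 .
\end{equation}
The adiabatic exponent is $\gamma=1+\ve$. Letting $\ve\to0$, one formally
obtains the pressureless system
\begin{equation}\label{SP}
\partial_t\rho+\dv(\rho\bv)=0,\qquad
\partial_t(\rho\bv)+\dv(\rho\bv\otimes\bv)=0 .
\end{equation}
Since the gas is cold, its particles first travel along the lines
$\xi(t,a)=a+t\bw(a)$. The functions
\begin{equation}\label{free}
\bv(t,\xi(t,a))=\bw(a),\qquad
\rho(t,\xi(t,a))=\frac{\bar\rho(a)}{\det(I+tD\bw(a))},\qquad e=0
\end{equation}
solve both systems until the time $t_0$ at which the determinant first vanishes.

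The system \eqref{SP} goes back to Zeldovich's model of the large scale
distribution of matter \cite{Z}. Its solutions are continued past $t_0$ by
letting colliding particles stick together. In one dimension this gives a
complete theory \cite{BG,ERS,HW}. In several dimensions, Bressan and Nguyen
\cite{BN} found data with no sticky solution and data with two, while Bianchini
and Daneri \cite{BD} showed that generic measure data produce no collisions.
For analytic data with a generic first singularity, Bressan, Chen and Huang
\cite{BCH,BCH2} constructed a planar solution of \eqref{SP} with mass
concentrated on a curve. Chen, El-Katri and Huang \cite{CEH} obtained the
corresponding singular surface in three dimensions.

The usual reason for regarding such solutions as gas flows is the vanishing
pressure limit. Li \cite{Li} and Chen and Liu \cite{CL1,CL2} proved that Riemann
solutions with two shocks converge to the delta shocks of \eqref{SP}, for both
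isentropic and nonisentropic gases. These results rest on explicit self-similar
solutions. For a curved singular surface without symmetry, we know of no
earlier convergence theorem, nor of a proof that the shocks exist for a time
independent of $\ve$.

Our goal is to determine this limit in the setting of \cite{BCH2,CEH}. We assume
the following.

\smallskip
({\bf A1}) The functions $\bar\rho>0$ and $\bw$ are bounded and analytic, and
$D\bw(x)\to0$ as $|x|\to\infty$.

({\bf A2}) On $[0,t_0]\times\R^d$ the function $\det(I+tD\bw(x))$ vanishes at a
single point $(t_0,x_0)$. The eigenvalue $-1/t_0$ of $D\bw(x_0)$ is
algebraically simple, and its continuation $\lambda_1(x)$ has a positive
definite Hessian at $x_0$.

\smallskip
\noindent The genericity of this type of singularity is discussed in
\cite{BCH,CEH}. The main results are as follows.

\begin{itemize}
\item There is $T>t_0$ such that, for all small $\ve>0$, the problem
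\eqref{E}--\eqref{ic} has a piecewise analytic entropy solution on
$[0,T]\times\R^d$. It contains a lens of hot gas, of thickness $O(\ve)$, bounded
by two shocks (Theorem \ref{t:ex}).

\item As $\ve\to0$ these solutions converge at the rate $O(\ve)$. The limit
$(\rho^*,\bv^*)$ has a singular surface and satisfies
\begin{equation}\label{lim}
\partial_t\rho^*+\dv(\rho^*\bv^*)=0,\qquad
\partial_t(\rho^*\bv^*)+\dv(\rho^*\bv^*\otimes\bv^*+\Pi)=0,
\end{equation}
where $\Pi\ge0$ is a matrix-valued measure carried by the surface and tangent to
it (Theorem \ref{t:lim}).

\item \emph{The limit does not solve \eqref{SP}} on any time interval after
$t_0$ if the left and right eigenvectors of $D\bw(x_0)$ for $\lambda_1$ are not
parallel, which is the generic case. The same is true whenever $\bw$ is a
gradient. In particular, the limit is not the sticky solution of
\cite{BCH2,CEH} (Theorem \ref{t:fail}).
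\end{itemize}
The zero initial temperature is not responsible for this failure. Theorem
\ref{t:is} gives the same conclusions for the isentropic law $p=\ve\rho^\gamma$
of \cite{CL1,Li}, when the plane of the Riemann problem is replaced by a curved
hypersurface. Planar solutions cannot detect $\Pi$, because a constant
tangential stress on a plane is divergence free. All these results concern
analytic data, short times, and the piecewise analytic entropy solutions. We
make no claim about arbitrary entropy solutions, which need not be unique
\cite{CDK}.

The reason for the failure is that a shock changes only the normal component of
the velocity. Particles captured at different times thus keep different
tangential velocities, however thin the layer becomes. This picture is classical
in the Newtonian theory of hypersonic flow past a body \cite{HP}. In that
context, measure solutions were constructed in \cite{JQY}, and the limit was
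justified for straight wedges and cones in \cite{QYZ,LQSY}. The one-dimensional
layer of shocked cold gas was described by Sunyaev and Zeldovich \cite{SZ}. For
a fixed pressure law with positive sound speed, see \cite{Ma,Ha} for shocks
issuing from discontinuous data and \cite{Ch,BDSV} for shock development.

The main difficulty is to obtain estimates that are uniform in $\ve$. Sound
crosses the layer in a time of order $\sqrt\ve$, the sound speed vanishes on its
middle surface, and the layer starts with zero thickness. We describe it by a
family of material graphs, as is done for hydrostatic flows \cite{Br}. As in
\cite{Ha}, the solution is a convergent power series, and as in \cite{W}
convergence is proved in a Banach algebra. The key step is Lemma \ref{l:lin},
which solves the degenerate acoustic problem uniformly in $\ve$ and in the
degree, with no loss of derivatives.

Section 2 describes the cold flow near its first singularity. Section 3 derives
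the equations of the layer, and Section 4 contains the linear estimates. The
solutions are constructed in Section 5, and their limit is analyzed in Section
6. Section 7 treats isentropic flows. An estimate for ordinary differential
equations is proved in the Appendix.

\section{Structure of the cold flow near the first singularity}

We split positions, labels and velocities in $\R^{d-1}\times\R$ as
\[
x=(y,z),\qquad a=(a',b),\qquad \bv=(u,V),\qquad \bw=(w',w_d).
\]
After a translation, a Galilean transformation and a rotation, we have $x_0=0$,
$\bw(0)=0$, and $l_1=(0,\dots,0,1)$ is a left eigenvector of $D\bw(0)$ for
$\lambda_1$. The last row of $I+t_0D\bw(0)$ then vanishes. By ({\bf A2}), the
block $B=I+tD_{a'}w'$ has positive determinant at $(t_0,0)$. Hence the equation
$a'+tw'(a)=y$ locally defines an analytic map $a=a(t,y,b)$. Set
\[
G=b+tw_d(a),\qquad \bv^c=(u^c,V^c)=\bw(a),\qquad M=\bar\rho(a)/\det B .
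\]
At the point $(y,G)$ the cold flow has velocity $\bv^c$ and density $\rho^c$,
where
\begin{equation}\label{cold}
G_b=\frac{\det(I+tD\bw(a))}{\det B},\qquad \rho^c=\frac{M}{G_b},\qquad
V^c=G_t+u^c\cdot\nabla_yG .
\end{equation}
The last identity holds because $b$ is constant along particle paths. Moreover
$\bar\rho\,da=M\,dy\,db$. At $(t_0,0,0)$ we have $\nabla_yG=0$, and
$\partial_ba$ is the right eigenvector $r_1=(r',1)$.

In a power series we give weight $2$ to the variable $s$, weight $1$ to $\beta$
and $\sigma$, and weight $0$ to $y$. The symbol $O_j$ denotes a series whose
monomials all have weight at least $j$.

\begin{lemma}\label{l:cusp}
There are analytic functions $t_*(y)$, $b_*(y)$ with $t_*(0)=t_0$, $b_*(0)=0$,
$\nabla t_*(0)=0$ and $D^2t_*(0)>0$, such that the following holds. If
$s=t-t_*(y)$, $\beta=b-b_*(y)$ and $g(t,y)=G(t,y,b_*(y))$, then
\begin{gather}
G-g=A_3(y)\beta^3-A_1(y)s\beta+O_4,\qquad A_3(0)>0,\quad A_1(0)=1/t_0,
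\label{cusp}\\
W_0\doteq g_t+u^c\cdot\nabla_y g-V^c
=A_1(y)(1-u^c\cdot\nabla t_*)\beta+O_2 .\label{W0}
\end{gather}
\end{lemma}

\begin{proof}
By ({\bf A2}), $\tau=-1/\lambda_1$ has a nondegenerate minimum at $0$. By
\eqref{cold}, $G_b$ is the product of $1-t/\tau(a)$ and an analytic function
equal to $1$ at $(t_0,0,0)$. At that point, therefore,
\[
G_b=G_{bb}=0,\qquad G_{bt}=-1/t_0,\qquad G_{bbb}=D^2\tau(r_1,r_1)/t_0>0 .
\]
The implicit function theorem solves $G_b=G_{bb}=0$ for $t=t_*(y)$,
$b=b_*(y)$, and \eqref{cusp} follows. Since $t_*(y)=\tau(a(t_*(y),y,b_*(y)))$,
we have $\nabla t_*(0)=0$. The inner map is then an immersion at $y=0$, so
$D^2t_*(0)>0$. Finally, \eqref{cold} gives
$W_0=-(\partial_t+u^c\cdot\nabla_y)(G-g)$, with derivatives taken at fixed $b$.
This yields \eqref{W0}.
\end{proof}

We choose the units of time, length and mass so that $A_1=A_3=M=1$ at the
origin of the variables $(s,\beta,y)$. Then $\lambda_1(0)=-1$, and at the origin
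\begin{equation}\label{orig}
\nabla_y g=0,\qquad u^c=0,\qquad \partial_\beta u^c=-r'.
\end{equation}

\section{Evolution of the shock layer}

We represent the hot gas as a union of material surfaces
\begin{equation}\label{layer}
z=H(t,y,\sigma),\qquad \sigma^2\le s=t-t_*(y).
\end{equation}
The label $\sigma$ is normalized so that the two shocks are $\sigma=\pm\sqrt s$.
All unknowns are regarded as functions of $(s,\sigma,y)$. When applied to them,
$\nabla$ is the gradient in $y$ at fixed $(t,\sigma)$. Thus
\[
\partial_t=\partial_s,\qquad \nabla=\partial_y-(\nabla t_*)\partial_s .
\]
We also write
\[
D_t=\partial_t+u\cdot\nabla,\qquad
\Q H=H_{tt}+2u\cdot\nabla H_t+(u\otimes u):\nabla^2H .
\]
Since the surfaces are material, $V=D_tH$. Define $m$ and $K$ by
\begin{equation}\label{mK}
m=\rho H_\sigma,\qquad \frac1\rho=\ve\sigma^2Kp^{-1/\gamma},\qquad
\text{so that}\quad e=\sigma^2Kp^{1-1/\gamma}.
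\end{equation}
The vertical momentum equation is $mD_tV+p_\sigma=0$, and
$D_tV=\Q H+D_tu\cdot\nabla H$. The energy equation says that $p\rho^{-\gamma}$ is
constant along particle paths. For $\sigma\ne0$, \eqref{E} is therefore
equivalent to
\begin{equation}\label{sys}
\left\{\begin{aligned}
&m\,\Q H+(1+|\nabla H|^2)p_\sigma-H_\sigma\nabla p\cdot\nabla H=0,\\
&H_\sigma=\ve\sigma^2\Psi,\qquad \Psi\doteq mKp^{-1/\gamma},\\
&mD_tu+H_\sigma\nabla p-p_\sigma\nabla H=0,\\
&D_tm+m\nabla\cdot u=0,\qquad D_tK=0 .
\end{aligned}\right.
\end{equation}
This system is also meaningful for $\sigma=0$ and for $\ve=0$.

We now turn to the shocks. Let $\tr f=f(\sigma^2,\sigma,y)$ denote the
restriction to them. We look for $H=g+h$ with $h=O_3$, and set
\begin{equation}\label{theta}
\theta=\sigma^{-3}\tr h,\qquad
\theta_1=\tfrac12(3\theta+\sigma\theta_\sigma),\qquad
\theta_2=\sigma^2\partial_y\theta-\theta_1\nabla t_* .
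\end{equation}
Each shock is a graph $z=\Phi(t,y)=g+\sigma^3\theta$, $\sigma=\pm\sqrt s$, with
$\Phi_t=g_t+\sigma\theta_1$ and $\nabla\Phi=\nabla g+\sigma\theta_2$. The cold
particle arriving there has a label $\beta=\sigma\omega$ determined by $G=\Phi$.
By \eqref{cusp} this equation reads
\[
A_3(y)\omega^3-A_1(y)\omega+O(\sigma)=\theta .
\]
It defines an analytic function $\omega(\theta,\sigma,y)$ with
$\omega(0,0,0)=1$. From now on, the cold quantities on the shocks are evaluated
at $s=\sigma^2$, $\beta=\sigma\omega$. Put
\[
N=(-\nabla\Phi,1),\qquad W=\Phi_t-\bv^c\cdot N,\qquad \nu=\frac2{2+\ve},
\]
\[
\hat\rho=\sigma^2\rho^c,\qquad
\hat W=\frac W\sigma=\frac{W_0}\sigma+\theta_1+u^c\cdot\theta_2,
\]
and define
\begin{equation}\label{sharp}
\begin{aligned}
p^\sharp&=\frac{\nu\hat\rho\hat W^2}{|N|^2},&\qquad
\bv^\sharp&=(u^\sharp,V^\sharp)=\bv^c+\frac{\nu\sigma\hat W}{|N|^2}N,\\
m^\sharp&=\frac{2\hat\rho\hat W}{1-u^\sharp\cdot\nabla t_*},&
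K^\sharp&=\frac{(p^\sharp)^{1/\gamma}}{(2+\ve)\hat\rho}.
\end{aligned}
\end{equation}
By Lemma \ref{l:cusp}, these are analytic functions of
$(\theta,\theta_1,\theta_2,\sigma,y,\ve)$ near zero. For $\sigma=0$, $y=0$ we
have
\begin{equation}\label{lead}
\omega^3-\omega=\theta,\qquad \hat\rho=\frac1{3\omega^2-1},\qquad
\hat W=\omega+\theta_1,\qquad |N|=1 .
\end{equation}
If in addition $\ve=0$, then
\begin{equation}\label{plin}
p^\sharp=\tfrac12+\theta_1-\tfrac14\theta+O(\theta^2+\theta_1^2),\qquad
(u^\sharp,m^\sharp,K^\sharp)=(0,1,\tfrac12)+O(|\theta|+|\theta_1|).
\end{equation}
The boundary conditions for \eqref{sys} are
\begin{equation}\label{bc}
\tr(p,u,m,K)=(p^\sharp,u^\sharp,m^\sharp,K^\sharp).
\end{equation}

\begin{lemma}\label{l:RH}
Let \eqref{sys} and \eqref{bc} hold. Then $\tr\bv=\bv^\sharp$. If $\ve>0$, the
Rankine--Hugoniot conditions for \eqref{E} hold on both shocks for $s>0$, and
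the gas crosses them from the cold side to the hot side.
\end{lemma}

\begin{proof}
Differentiating $\Phi=H(t,y,\pm\sqrt s)$ and using \eqref{bc}, we find on the
shocks
\[
\Phi_t-\bv\cdot N=\frac{(1-u\cdot\nabla t_*)H_\sigma}{2\sigma}
=\frac{\ve}{2+\ve}\,W .
\]
Hence $(\bv-\bv^c)\cdot N=\nu W$. Together with $u=u^\sharp$ this gives
$\bv=\bv^\sharp$. Now let $\ve>0$. By \eqref{mK} and \eqref{sharp},
$\rho=(2+\ve)\rho^c/\ve$, so the mass flux equals $j=\rho^cW$ on both sides. It
has the sign of $\sigma$, which gives the direction of crossing. The momentum
condition $j(\bv-\bv^c)=pN$ follows from \eqref{sharp}. Given these two
conditions, the energy condition reduces to $e=\frac12|\bv-\bv^c|^2$. Both sides
are equal to $\nu^2W^2/(2|N|^2)$.
\end{proof}

\section{Uniform estimates for the linearized system}

\subsection{Spaces of power series}

Let $\cP_n$ be the span of the monomials $s^i\sigma^l$ with $2i+l=n$, and let
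$\cP_n=\{0\}$ for $n<0$. For $f\in\cP_n$ set
$|f|=\max_{-1\le\sigma\le1}|f(1,\sigma)|$. Given $0<\eta\le1$, $j\in\mathbb Z$
and $k\in\{0,1,2\}$, let $\A^j_k$ be the Banach space of formal series
\[
f=\sum_{n\ge0,\ \alpha}f_{n\alpha}(s,\sigma)\,y^\alpha,\qquad
f_{n\alpha}\in\cP_{n+j},
\]
with finite norm
\[
\|f\|_{j,k}=\sum_{n,\alpha}\eta^{n+|\alpha|}\binom{n+|\alpha|}{n}^{-1}
\sum_{i=0}^k(n+1)^{k-i}\,|\partial_s^if_{n\alpha}| .
\]
For the pressure we use a norm depending on a parameter $0\le\kappa\le1$:
\begin{equation}\label{kn}
\|f\|_\kappa=\|f\|_{0,0}+\kappa\|\sigma f\|_{1,1}.
\end{equation}
Terms multiplied by $\kappa$ are omitted when $\kappa=0$. Note that
$\|f\|_\kappa\le2\|f\|_{0,1}$. Constants denoted by $C$ do not depend on $\eta$,
$\kappa$, $\ve$ or $n$.

\begin{lemma}\label{l:sp}
\begin{enumerate}
\item[(a)] For $k=0,1$ one has
$\|f\tilde f\|_{i+j,k}\le\|f\|_{i,k}\|\tilde f\|_{j,k}$. Moreover
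$\|f\tilde f\|_\kappa\le\|f\|_\kappa\|\tilde f\|_\kappa$.
\item[(b)] $\|f\|_{j-1,k}\le C\eta\|f\|_{j,k}$ and $\|\tr f\|_{j,k}\le\|f\|_{j,k}$.
\item[(c)] If $f=O_j$ is holomorphic and bounded on a fixed polydisc about the
origin, then for small $\eta$ one has $\|f\|_{j,k}\le C\sup|f|$ and
$\|f-f_{00}\|_{j,k}\le C\eta\sup|f|$. Conversely, a series in $\A^j_0$, $j\ge0$,
converges for $|s|^{1/2},|\sigma|,|y_i|\le\eta/6$ and is bounded there by its
norm.
\item[(d)] For $k=0,1$ and small $\eta$,
\[
\|f_s\|_{j-2,k}\le\|f\|_{j,k+1},\qquad
\|\partial_yf\|_{j-2,k}+\|\nabla f\|_{j-2,k}\le C\eta\|f\|_{j,k+1}.
\]
\item[(e)] Let $F$ be analytic near $0\in\R^l$, and let $\|\cdot\|$ be one of
$\|\cdot\|_{0,0}$, $\|\cdot\|_{0,1}$, $\|\cdot\|_\kappa$. If
$\|f_i\|,\|\tilde f_i\|\le R$ with $R$ small, then
\[
F(f)-F(\tilde f)=\sum_i\big(\partial_iF(0)+c_i\big)(f_i-\tilde f_i),\qquad
\|c_i\|\le CR .
\]
\end{enumerate}
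\end{lemma}

\begin{proof}
Part (a) follows from the Leibniz rule and the inequality
$\binom{n_1+l_1}{n_1}\binom{n_2+l_2}{n_2}\le\binom{n_1+n_2+l_1+l_2}{n_1+n_2}$.
For the norm \eqref{kn}, these give
\[
\|\sigma f\tilde f\|_{1,1}\le\|\sigma f\|_{1,1}\|\tilde f\|_{0,0}
+\|f\|_{0,0}\|\sigma\tilde f\|_{1,1}.
\]
In (b), lowering $j$ by one raises $n$ by one, and $\tr f=f(1,1)\sigma^n$ on
$\cP_n$.

The first half of (c) follows from Cauchy's estimates. By Bernstein's
inequality, a polynomial of degree at most $n$ that is bounded by $1$ on
$[-1,1]$ is bounded by $(1+\sqrt2)^n$ on the unit disc. By homogeneity and the
maximum principle, $f\in\cP_n$ is thus bounded by $(3r)^n|f|$ for
$|s|^{1/2},|\sigma|\le r$. Since $\binom{n+l}{n}\le2^{n+l}$, the second half
follows.

The first bound in (d) is immediate. As a map from $\A^j_{k+1}$ to
$\A^{j-2}_k$, the operator $\partial_{y_i}$ raises $n$ by two, lowers
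$l=|\alpha|$ by one, and multiplies the coefficient by $\alpha_i\le l$. Its
bound follows from
\[
\binom{n+l+1}{n+2}\ge\binom{n+l}{n+1}=\frac l{n+1}\binom{n+l}{n}.
\]
The bound for $\nabla$ follows, because $\|\nabla t_*\|_{0,1}\le C\eta$ by (c).
Finally, (e) follows from (a) by expanding $F$ in its Taylor series.
\end{proof}

\subsection{The acoustic and transport problems}

With $\theta,\theta_1$ defined from $h$ by \eqref{theta}, consider
\begin{equation}\label{lin}
h_{ss}+\pi_\sigma=f_1,\qquad
h_\sigma+\kappa^2\sigma^2\pi=\kappa^2\sigma^2f_2,\qquad
\tr\pi-\theta_1+\tfrac14\theta=f_3,
\end{equation}
\begin{equation}\label{tra}
q_s=f_4,\qquad \tr q=f_5 .
\end{equation}
Here $f_3$ and $f_5$ do not depend on $s$.

\begin{lemma}\label{l:lin}
There is $\kappa_0>0$ such that, for $0\le\kappa\le\kappa_0$, the problem
\eqref{lin} has a unique formal solution with $h=O_3$. It satisfies
\begin{equation}\label{main}
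\|h\|_{3,2}+\|\pi\|_\kappa+\|\pi_\sigma\|_{-1,0}\le
C\big(\|f_1\|_{-1,0}+\kappa\|\sigma f_2\|_{1,1}+\|f_3\|_{0,1}\big).
\end{equation}
\end{lemma}

\begin{proof}
{\bf 1.} The problem decouples in $(n,\alpha)$. We may thus take
$h\in\cP_{n+3}$, $f_1\in\cP_{n-1}$ and $\pi,f_2,f_3\in\cP_n$. The boundary
condition becomes
\begin{equation}\label{bcn}
\pi(1,1)=\frac{2n+5}4\,h(1,1)+f_3(1,1).
\end{equation}
We have to show that $\E\le C\F$, where
\begin{align*}
\E&=(n+1)^2|h|+(n+1)|h_s|+|h_{ss}|+|\pi|+|\pi_\sigma|
+\kappa(n+1)|\sigma\pi|+\kappa|\sigma\pi_s|,\\
\F&=|f_1|+\kappa(n+1)|\sigma f_2|+\kappa|\sigma\partial_sf_2|+(n+1)|f_3| .
\end{align*}
Set
\[
\cG=\F+\kappa\E,\qquad \mu=\frac{n+1}2,\qquad \Lambda=\kappa\mu,\qquad
U=\mu h_s .
\]

{\bf 2.} We work on the segment $s=1$, $|\sigma|\le1$. There, homogeneity gives
\begin{equation}\label{eul}
h_{ss}=U-\tfrac12\sigma h_{s\sigma},\qquad
\pi_s=\mu\pi-\tfrac12(\pi+\sigma\pi_\sigma),\qquad
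(n+3)h=2h_s+\sigma h_\sigma .
\end{equation}
By the second equation in \eqref{lin}, both $|h_{s\sigma}|$ and $\mu|h_\sigma|$
are at most $\cG$. Hence
\begin{equation}\label{hU}
h_{ss}=U+O(\cG),\qquad \mu(n+3)h=2U+O(\cG),\qquad \pi_\sigma+U=O(\cG).
\end{equation}
Differentiating the same equation in $s$ and using \eqref{eul}, we obtain
\begin{equation}\label{U'}
U_\sigma+\Lambda^2\sigma^2\pi
=\Lambda\sigma\cdot\kappa\sigma\big(\partial_sf_2+\tfrac12\pi
+\tfrac12\sigma\pi_\sigma\big)=\Lambda\sigma\,O(\cG).
\end{equation}
At $\sigma=1$, \eqref{bcn} and \eqref{hU} give
\begin{equation}\label{dis}
\mu\pi=\frac{2n+5}{2n+6}\,U+O(\cG),\qquad\text{and therefore}\qquad
\mu\,\pi U\ge-C\cG^2 .
\end{equation}
The product $\pi U$ has weight $2n+1$, so it is odd in $\sigma$. Also
$1+\Lambda\le3\mu$. By \eqref{hU}--\eqref{dis}, Lemma \ref{l:ode} applies with
$P=\pi$, $m=1$ and $k=\Lambda|\sigma|$. It yields
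\[
|U|+\Lambda|\sigma\pi|\le C\cG .
\]

{\bf 3.} By \eqref{hU}, $|\pi_\sigma|$ and the terms of $\E$ involving $h$ are now
bounded by $C\cG$. So is $|\pi|$, by integration from $\sigma=1$ and
\eqref{dis}. So is $\kappa|\sigma\pi_s|$, by \eqref{eul}. Thus
$\E\le C(\F+\kappa\E)$, and $\E\le C\F$ for small $\kappa$.

{\bf 4.} The two differential equations determine the coefficients of $h$ and
$\pi$, by recursion on the power of $\sigma$, from $h(s,0)$ and $\pi(s,0)$.
Exactly one of $n$, $n+3$ is even, so these data contain exactly one free
constant. Condition \eqref{bcn} is a linear equation for this constant. Its
coefficient is nonzero, by the estimate just proved with $\F=0$.
\end{proof}

\begin{lemma}\label{l:tra}
The problem \eqref{tra} has a unique formal solution, and
$\|q\|_{0,1}\le4\|f_4\|_{-2,0}+\|f_5\|_{0,1}$.
\end{lemma}

\begin{proof}
The solution is $q=f_5+\int_{\sigma^2}^sf_4\,ds'$. If $f_4\in\cP_{n-2}$ with
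$n\ge2$, then $|f_4(s',\sigma)|\le(s')^{n/2-1}|f_4|$ for $s'\ge\sigma^2$. The
integral therefore has norm at most $2|f_4|/n$ in $\cP_n$.
\end{proof}

\section{Construction of solutions beyond the singularity}

By an entropy solution of \eqref{E} we mean a distributional solution, with
locally integrable densities and fluxes, such that
$\partial_t(\rho\chi)+\dv(\rho\chi\bv)\ge0$ whenever $\chi$ is a nondecreasing
$C^1$ function of $p\rho^{-\gamma}$.

\begin{theorem}\label{t:ex}
Assume {\bf (A1)--(A2)}. There exist $\ve_0>0$, $T>t_0$ and a complex polydisc
$\mathbb D$ about the origin with the following properties.
\begin{enumerate}
\item[(i)] For $0\le\ve\le\ve_0$, the problem \eqref{sys}, \eqref{bc} has a
unique analytic solution near the origin with $H-g=O_3$. It is holomorphic and
bounded on $\mathbb D$, and
\begin{equation}\label{rate}
\sup_{\mathbb D}\big|(H^\ve,p^\ve,u^\ve,m^\ve,K^\ve)
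-(H^0,p^0,u^0,m^0,K^0)\big|\le C\ve .
\end{equation}
\item[(ii)] For $0<\ve\le\ve_0$, the layer \eqref{layer}--\eqref{mK}, together
with the cold flow outside it, is an entropy solution of
\eqref{E}--\eqref{ic} on $[0,T]\times\R^d$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section.

\subsection{A fixed point problem}\label{s:fix}

{\bf 1.} Let
\[
\kappa=\sqrt{2\ve},\qquad \pi=p-\tfrac12,\qquad q=(u,\,m-1,\,K-\tfrac12).
\]
Then \eqref{sys}, \eqref{bc} take the form \eqref{lin}--\eqref{tra}, with
\begin{equation}\label{f}
\begin{aligned}
f_1&=(1-m)h_{ss}-m(\Q h-h_{ss})-m\,\Q g-|\nabla H|^2\pi_\sigma
+\ve\sigma^2\Psi\,\nabla\pi\cdot\nabla H,\\
f_2&=\pi+\tfrac12\Psi,\\
f_3&=p^\sharp-\tfrac12-\theta_1+\tfrac14\theta,\\
f_4&=-u\cdot\nabla q+\big(m^{-1}(\pi_\sigma\nabla H-\ve\sigma^2\Psi\nabla\pi),\
-m\nabla\cdot u,\ 0\big),\\
f_5&=(u^\sharp,\,m^\sharp-1,\,K^\sharp-\tfrac12).
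\end{aligned}
\end{equation}
For $Z=(h,\pi,q)$ set
\[
\|Z\|=\|h\|_{3,2}+\|\pi\|_\kappa+\|\pi_\sigma\|_{-1,0}+\|q\|_{0,1}.
\]
Let $\T^\ve Z$ be the solution of \eqref{lin}--\eqref{tra} with right-hand sides
\eqref{f}. We measure each $f_i$ in the norm in which it appears in Lemma
\ref{l:lin} or \ref{l:tra}, including the factor $\kappa$ for $f_2$.

\smallskip
{\bf 2.} We claim that, on a small ball $\|Z\|\le R$, the maps $f_1,\dots,f_4$
have Lipschitz constants at most $C(R+\eta+\kappa)$, and that $f_5$ has
Lipschitz constant at most $C$. Lemma \ref{l:sp} gives
\begin{gather*}
\|\nabla g\|_{0,0}+\|(g_{tt},\nabla g_t,\nabla^2g)\|_{-1,0}\le C\eta,\qquad
\|h_{ss}\|_{-1,0}\le\|Z\|,\\
\|\nabla h\|_{0,0}+\|(\nabla h_t,\nabla^2h)\|_{-1,0}+\|\nabla q\|_{-2,0}
\le C\eta\|Z\|,\\
\|\ve\sigma^2\nabla\pi\|_{0,0}\le\ve\|\nabla(\sigma\pi)\|_{-1,0}
\le C\eta\,\ve\|\sigma\pi\|_{1,1}\le C\eta\|Z\| .
\end{gather*}
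The term $(1-m)h_{ss}$ is quadratic in $Z$. Every other term of $f_1$ and $f_4$
contains one of the above factors of size $O(\eta)$. By parts (a), (b) and (e)
of Lemma \ref{l:sp}, the claim holds for $f_1$ and $f_4$.

Next, $f_2$ is an analytic function of $(\pi,q,\ve)$ whose derivative in $\pi$
vanishes at the origin. Let $\Delta$ denote a difference between two points of
the ball. Part (e), in the norm $\|\cdot\|_\kappa$, gives
\[
\Delta f_2=c_0\,\Delta\pi+(c+c_1)\cdot\Delta q,\qquad
\|c_0\|_\kappa+\|c_1\|_\kappa\le C(R+\ve),
\]
with a constant vector $c$. Therefore
\[
\kappa\|\sigma\Delta f_2\|_{1,1}\le\|c_0\Delta\pi\|_\kappa
+\|c_1\cdot\Delta q\|_\kappa+C\kappa\|\Delta q\|_{0,1}
\le C(R+\kappa)\|\Delta Z\| .
\]

Finally, $\|\theta\|_{0,2}\le\|h\|_{3,2}$, so that
$\|(\theta,\theta_1,\theta_2)\|_{0,1}\le C\|h\|_{3,2}$. The variables
$\sigma,y$ have norm $O(\eta)$ in $\A^0_1$. Part (e) now proves the claim for
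$f_5$. It also proves it for $f_3$, whose derivatives in
$\theta,\theta_1,\theta_2$ vanish at the origin by \eqref{plin}.

The same bounds show that each $f_i(0)$ has norm at most $C(\eta+\kappa)$.

\smallskip
{\bf 3.} The map $f_5$ depends only on $h$, and it affects only the component $q$
of $\T^\ve Z$. Let $C_1\ge1$ bound its Lipschitz constant. Pass to the
equivalent norm in which $\|q\|_{0,1}$ is multiplied by $1/(4C_1)$. By Lemmas
\ref{l:lin} and \ref{l:tra}, on the ball of radius $R$ for this norm $\T^\ve$
has Lipschitz constant at most $\frac14+C(R+\eta+\kappa)$. Moreover
$\|\T^\ve0\|\le C(\eta+\kappa)$.

Choose $R$ small, and then $\eta_0$ and $\ve_0$ small. For all $\eta\le\eta_0$
and $0\le\ve\le\ve_0$, the map $\T^\ve$ is a $\frac12$-contraction of this ball
into itself. Let $Z^\ve$ be its fixed point for $\eta=\eta_0$. By Lemma
\ref{l:sp}(c), it is holomorphic and uniformly small on a polydisc independent
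of $\ve$, where it solves \eqref{sys}, \eqref{bc}. In particular $p,m,K>0$ at
real points. Since the norms decrease with $\eta$, $Z^\ve$ is also the fixed
point for every $\eta<\eta_0$.

\smallskip
{\bf 4.} To prove uniqueness, take any analytic solution with $h=O_3$. Since
$\sigma^2$ divides $h_\sigma$, we have $h_{00}=\theta(0)\sigma^3$. At the origin,
\eqref{sys}, \eqref{bc} and \eqref{lead} give
$3\theta=\ve\nu(\omega+\frac32\theta)$, that is,
\[
\theta=\ve\omega/3,\qquad \omega^2=1+\ve/3 .
\]
By \eqref{bc}, the terms $h_{00},\pi_{00},q_{00}$ are thus the same as for
$Z^\ve$, and they are $O(\ve)$. By Lemma \ref{l:sp}(c), the solution lies in the
ball when $\eta$ is small. Hence it equals $Z^\ve$.

\subsection{Dependence on $\ve$}\label{s:rate}

Fix $\eta$ so small that the first half of Lemma \ref{l:sp}(c) applies on the
polydisc of Step 3, and use the norms with $\kappa=0$. Then
$\|\pi^\ve\|_{0,1}\le C$. Hence $f_1,f_3,f_4,f_5$, evaluated at $Z^\ve$, change
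by $O(\ve)$ when the parameter $\ve$ in \eqref{f} is replaced by $0$. Let
$\tilde h=h^\ve|_{\sigma=0}$. The second equation in \eqref{sys} gives
$\|h^\ve-\tilde h\|_{3,2}\le C\ve$.

It follows that $(\tilde h,\pi^\ve,q^\ve)$ solves the linear problem that
defines $\T^0Z^\ve$, up to errors $O(\ve)$ in $f_1,f_3,f_4,f_5$. Thus
$\|Z^\ve-\T^0Z^\ve\|\le C\ve$. Since $Z^\ve$ lies in the ball where $\T^0$
contracts,
\[
\|Z^\ve-Z^0\|\le C\ve+\tfrac12\|Z^\ve-Z^0\| .
\]
This gives \eqref{rate} on a smaller polydisc $\mathbb D$, and proves (i).

\subsection{Return to the Eulerian variables}\label{s:glue}

{\bf 1.} Since $t_*$ has a nondegenerate minimum, the set $\sigma^2\le s$,
$t\le T$ shrinks to the origin as $T\downarrow t_0$. By the uniform bounds, we
can choose $T$ independent of $\ve$ so that this set lies well inside
$\mathbb D$, and so that $\beta=\sigma\omega$ has positive derivative in
$\sigma$ there. Let $\beta^\pm(t,y)$ be its values at $\sigma=\pm\sqrt s$. The
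labels with $s\ge0$ and $\beta^-\le\beta\le\beta^+$ are those absorbed by the
layer. Let $\mathcal C^\ve_t\subset\R^d$ be the set of all other labels.

We claim that $\xi(t,\cdot)$ maps $\mathcal C^\ve_t$ bijectively, with positive
Jacobian, onto the complement of the layer. The argument includes $\ve=0$. The
map $\xi(t,\cdot)$ is a bounded perturbation of the identity, so it is proper
and has degree one. For $t<t_0$ it is therefore a diffeomorphism. At $t=t_0$ the
point $0$ has no preimage $a\ne0$, since by the implicit function theorem such a
preimage would persist for $t<t_0$, while $\xi(t,0)=0$.

Consequently, for $(t,x)$ near $(t_0,0)$, all preimages of $x$ lie in the chart
of Section 2. There $G_{bt}<0$, and $G_b$ is strictly convex in $b$. If $s\le0$,
this gives $G_b>0$ except at $s=\beta=0$. If $s>0$, then $G_b$ is negative at
$\beta=0$ and equals $\sigma^2M/\hat\rho>0$ at $\beta^\pm$. Hence it is positive
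outside $[\beta^-,\beta^+]$. Since $G=H(t,y,\pm\sqrt s)$ at $\beta^\pm$ and
$H_\sigma\ge0$, the claim holds for $x$ near $0$. For the remaining points $x$,
all preimages have positive Jacobian if $T$ is close to $t_0$, by
({\bf A1})--({\bf A2}). As the degree is one, there is exactly one preimage.

\smallskip
{\bf 2.} For $\ve>0$, $H$ is strictly increasing in $\sigma$. Thus \eqref{free}
and \eqref{layer}--\eqref{mK} define $(\rho,\bv,e)$ almost everywhere. The
density is unbounded near $\sigma=0$ but locally integrable, because $\rho\,dx$
equals $m\,dy\,d\sigma$ in the layer and $\bar\rho\,da$ outside.

Pull back each conservation law in \eqref{E} to the variables $(t,y,\sigma)$ in
the layer, and to $(t,a)$ outside. Both domains have a smooth boundary,
parametrized by $(\sigma,y)$. The pulled back densities and fluxes are analytic
up to this boundary, since $\rho$ enters them only through $m$ or $\bar\rho$.
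They are divergence free for $\sigma\ne0$, and hence everywhere. We may thus
apply the divergence theorem, with a test function, in each domain. The two
boundary integrands cancel for $\sigma\ne0$ by Lemma \ref{l:RH}. This shows that
we have a weak solution. The quantity $p\rho^{-\gamma}$ is constant along
particle paths, except on entry into the layer, where it jumps upward from zero.
The same computation therefore gives the entropy inequality, and Theorem
\ref{t:ex} is proved. \qed

\section{Structure of the limiting singular surface}

For $0\le\ve\le\ve_0$, define a measure $\mathsf f^\ve_t$ on positions and
velocities by
\begin{equation}\label{kin}
\langle\mathsf f^\ve_t,\phi\rangle
=\int_{\mathcal C^\ve_t}\phi\big(\xi(t,a),\bw(a)\big)\bar\rho\,da
+\iint_{\sigma^2<s}\phi\big((y,H^\ve),\bv^\ve\big)\,m^\ve\,d\sigma\,dy .
\end{equation}
For $\ve>0$ this equals $\int\rho^\ve\phi(x,\bv^\ve)\,dx$. In the rest of the
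section, $H,p,\bv,m,K$ without superscript denote the solution of \eqref{sys},
\eqref{bc} with $\ve=0$. Then $H$ does not depend on $\sigma$, and the layer is
the hypersurface
\[
\mathcal S_t=\{(y,H(t,y))\,;\ t_*(y)\le t\},\qquad\text{with normal }
N=(-\nabla H,1).
\]
The equations become
\begin{equation}\label{slip}
\left\{\begin{aligned}
&m_t+\nabla\cdot(mu)=0,\qquad mD_t\bv=-p_\sigma N,\qquad \bv\cdot N=H_t
&&\text{for }\sigma^2<s,\\
&\bv=\bv^c+\frac{W}{|N|^2}N,\qquad p=\frac{\rho^cW^2}{|N|^2},\qquad
m=\frac{2\sigma\rho^cW}{1-u\cdot\nabla t_*}&&\text{for }\sigma^2=s .
\end{aligned}\right.
\end{equation}
Thus a particle keeps its tangential velocity when it reaches $\mathcal S_t$, and
afterwards it feels only a normal force.

Let $\rho^*$ be the spatial marginal of $\mathsf f^0_t$, and let $\bv^*$ be its
mean velocity. Outside $\mathcal S_t$ this is the cold flow. On $\mathcal S_t$ we
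have
\begin{equation}\label{Pi}
\bv^*=\frac{\int m\bv\,d\sigma}{\int m\,d\sigma},\qquad\text{and we set}\qquad
\Pi_t=\Big(\int m\,(\bv-\bv^*)\otimes(\bv-\bv^*)\,d\sigma\Big)dy .
\end{equation}
The integrals range over $|\sigma|<\sqrt s$, and $\Pi_t$ is regarded as a measure
on $\mathcal S_t$. By \eqref{slip}, $\Pi_tN=0$.

\begin{theorem}\label{t:lim}
For $0\le t\le T$ and every compactly supported Lipschitz function $\phi$, the
solutions of Theorem \ref{t:ex} satisfy
\[
\Big|\int\rho^\ve\phi(x,\bv^\ve)\,dx-\langle\mathsf f^0_t,\phi\rangle\Big|
\le C\ve\|\phi\|_{W^{1,\infty}},\qquad \int p^\ve\,dx\le C\ve .
\]
In particular $(\rho^\ve,\rho^\ve\bv^\ve)\rightharpoonup(\rho^*,\rho^*\bv^*)$,
and \eqref{lim} holds in the sense of distributions.
\end{theorem}

\begin{proof}
By \eqref{rate} and Cauchy's estimates, the functions $H^\ve,\bv^\ve,m^\ve$ and
$\beta^\pm$ are within $C\ve$ of their values for $\ve=0$. The sets
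$\mathcal C^\ve_t$ and $\mathcal C^0_t$ thus differ by a set of mass $O(\ve)$,
and the first bound follows from \eqref{kin}. The pressure is uniformly bounded
and is supported in a layer of volume $O(\ve)$. All velocities are uniformly
bounded, so we can pass to the limit in the first two equations of \eqref{E}.
By Section \ref{s:glue}, $\mathsf f^0_t$ has a single velocity at each point
outside $\mathcal S_t$. Its second velocity moment is therefore
$\rho^*\bv^*\otimes\bv^*+\Pi_t$.
\end{proof}

Let $\vartheta\in[0,\pi/2[$ be the angle between the left and right eigenvectors
of $D\bw(x_0)$ for $\lambda_1$.

\begin{theorem}\label{t:fail}
Assume {\bf (A1)--(A2)}, and suppose that
\[
\text{(a) }\ \vartheta\ne0,\qquad\text{or}\qquad
\text{(b) }\ \bw\text{ is a gradient near }x_0 .
\]
Then $(\rho^*,\bv^*)$ is not a distributional solution of \eqref{SP} on any strip
$]t_1,t_2[\,\times\R^d$ with $t_0\le t_1<t_2\le T$. Moreover, for all data
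satisfying {\bf (A1)--(A2)},
\begin{equation}\label{ratio}
\lim_{t\downarrow t_0}\
\frac{\frac12\int I:d\Pi_t}{\lim_{\ve\to0}\int\rho^\ve e^\ve\,dx}
=\tan^2\vartheta .
\end{equation}
\end{theorem}

\begin{proof}
{\bf 1.} Suppose that \eqref{SP} holds on such a strip. By \eqref{lim},
$\dv\Pi=0$ there. Since $\Pi_t$ has compact support, we can test this identity
with the vector fields $\chi(t)\,x$. We obtain $\int I:d\Pi_t=0$ for
$t_1<t<t_2$. By \eqref{Pi}, $\bv_\sigma$ vanishes on an open set. By
analyticity,
\begin{equation}\label{noslip}
\bv_\sigma\equiv0 .
\end{equation}

{\bf 2.} We compute $\bv_\sigma$ at the origin, without assuming \eqref{noslip}.
Since $h=O_3$ does not depend on $\sigma$, we have $h=O_4$. Hence
$\theta=\theta_1=0$, $\omega=1$, $m=1$ and $K=\frac12$ at the origin. On the
shocks $u=u^c-\sigma\hat W\nabla H/|N|^2$, and $\nabla H$ vanishes at the
origin. By \eqref{orig} we find there
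\[
u_\sigma=-r',\qquad V_\sigma=u_\sigma\cdot\nabla H=0 .
\]
Since $|r'|=\tan\vartheta$, this contradicts \eqref{noslip} in case (a). It also
shows that, uniformly in $y$ as $t\downarrow t_0$,
\[
\int m|\bv-\bv^*|^2d\sigma=\big(\tan^2\vartheta+o(1)\big)\tfrac23s^{3/2},\qquad
\int m\sigma^2K\,d\sigma=\big(\tfrac12+o(1)\big)\tfrac23s^{3/2}.
\]
By \eqref{mK} and \eqref{rate}, $\int\rho^\ve e^\ve dx$ converges to
$\iint m\sigma^2K\,d\sigma\,dy$. Integrating in $y$ we obtain \eqref{ratio}.

\smallskip
{\bf 3.} Consider case (b), and assume \eqref{noslip}. Let $\bw=\nabla\phi_0$. At
a label arriving from above at an interior point of $\mathcal S_t$, the map
$\xi$ is locally invertible. The formula
$\phi(t,\xi(t,a))=\phi_0(a)+\frac t2|\bw(a)|^2$ then defines a local potential,
with $\nabla_x\phi=\bv^c$ and $\phi_t=-\frac12|\bv^c|^2$. Set
\[
\psi(t,y)=\phi(t,y,H(t,y)),\qquad
J(t,y)=\frac{W^2}{2|N|^2}\Big|_{\sigma=\sqrt s}.
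\]
Using $\bv^c=\bv-WN/|N|^2$ and $\bv\cdot N=H_t$, we get
\[
\nabla\psi=u+V\nabla H,\qquad \psi_t=VH_t-\tfrac12|\bv|^2-J .
\]
Since $V=D_tH$, these identities imply
\[
D_t\partial_i\psi=\partial_i\psi_t+u\cdot\partial_i\nabla\psi
=VD_t\partial_iH-\partial_iJ .
\]
On the other hand, $D_t\bv$ is parallel to $N$, that is,
$D_tu+(D_tV)\nabla H=0$. Applying $D_t$ to $\nabla\psi=u+V\nabla H$ therefore
gives $D_t\nabla\psi=VD_t\nabla H$. Hence $\nabla J=0$. But $J$ is positive on the
bounded domain $\{t_*(y)<t\}$ and tends to zero at its boundary. This is a
contradiction.
\end{proof}

\begin{remark}
Condition (a) is stable under small $C^3$ perturbations of $\bw$. If it fails,
it holds for $L\bw(L^{-1}x)$ whenever $r_1$ is not an eigenvector of $L^\top L$.
These data still satisfy ({\bf A1})--({\bf A2}), and the matrix $L$ can be
arbitrarily close to $I$. For $d=3$, (a) says that
$\operatorname{curl}\bw(x_0)\times r_1\ne0$. By \eqref{ratio}, the kinetic energy
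of the sliding motion is then of the same order as the heat produced by the
shocks.
\end{remark}

\begin{remark}
Integrating the first equation of \eqref{sys} in $\sigma$ gives
\[
\int m\,\Q H\,d\sigma=\rho^cW^2\big|_{\sigma=-\sqrt s}
-\rho^cW^2\big|_{\sigma=\sqrt s}.
\]
This is the Newton--Busemann law \cite{HP} for a free, moving surface. The symbol
$\int m(k_0+u\cdot k)^2d\sigma$ of the left side has no real zero $k_0$ when
$u\cdot k$ varies with $\sigma$. This lack of hyperbolicity is our reason for
working with analytic data.
\end{remark}

\section{Isentropic flows with discontinuous data}

We now fix $\gamma\ge1$ and consider the first two equations of \eqref{E} with
$p=\ve\rho^\gamma$. Near the origin, the initial data are
\begin{equation}\label{jump}
(\rho,\bv)(0,x)=(\bar\rho^\pm,\bw^\pm)(x)\qquad\text{for }\pm(z-g(y))>0 .
\end{equation}
Here $\bar\rho^\pm>0$, $\bw^\pm$ and $g$ are analytic near the origin, with
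$g(0)=0$ and $\nabla g(0)=0$. Write $\bw^\pm(0)=(u^\pm,V^\pm)$.

\begin{theorem}\label{t:is}
Assume $V^->V^+$. There are $T>0$ and a neighborhood $\mathcal O$ of the origin
such that, for all small $\ve>0$, the problem has an entropy solution on
$[0,T]\times\mathcal O$ which is analytic away from two shocks and a vortex
sheet. As $\ve\to0$, the bounds of Theorem \ref{t:lim} hold in $\mathcal O$ with
$\ve^{1/\gamma}$ in place of $\ve$. The limit does not depend on $\gamma$, and it
satisfies \eqref{lim}. If
\begin{equation}\label{curv}
D^2g(0)(u^+-u^-,\,u^+-u^-)\ne0,
\end{equation}
then it does not solve \eqref{SP} in the part $t>0$ of any neighborhood of the
origin.
\end{theorem}

\begin{proof}
{\bf 1.} Apply the Cauchy--Kovalevskaya theorem, with $\ve$ as an additional
variable, to each of the two data in \eqref{jump}. We obtain two solutions,
analytic in $(t,x,\ve)$. They will be used above and below the layer, and are
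both denoted by $(\rho^c,\bv^c)$. After a Galilean transformation in $z$ we have
$V^->0>V^+$ and
\[
\bar\rho^+(0)(V^+)^2=\bar\rho^-(0)(V^-)^2\doteq p_0 .
\]

Let $\delta=\ve^{1/\gamma}\ge\ve$. We write the layer as $z=H(t,y,\zeta)$,
$|\zeta|\le t$. The unknowns are analytic on each side of $\zeta=0$, and $H,p$
are required to be continuous there. This makes $\zeta=0$ a vortex sheet. The
equations are \eqref{sys}, without $K$, with $\zeta$ in place of $\sigma$, and
with the second line replaced by
\[
H_\zeta=\delta\Psi,\qquad \Psi=mp^{-1/\gamma}.
\]
Put $H=g+h$ and $\varphi=h(t,y,\pm t)$. Define $N$ and $W$ as in Section 3, for
the shocks $\Phi=g+\varphi$. As in Lemma \ref{l:RH}, the Rankine--Hugoniot
conditions follow from the boundary conditions, at $\zeta=\pm t$,
\[
p=\ve(\rho^c)^\gamma+\frac{\nu\rho^cW^2}{|N|^2},\qquad
u=u^c-\frac{\nu W\nabla\Phi}{|N|^2},\qquad m=\pm\rho^cW,
\]
where now $\nu=1-\delta\rho^cp^{-1/\gamma}$. By the implicit function theorem,
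they determine $(p^\sharp,u^\sharp,m^\sharp)$ as analytic functions of
$(\varphi_t,\varphi,\nabla\varphi,t,y,\ve,\delta)$ near zero. The values at zero
are $p_0$, $u_0=u^\pm$ and $m_0=\bar\rho^\pm(0)|V^\pm|$, and there
$\partial p^\sharp/\partial\varphi_t=\pm2m_0$. We regard $u_0,m_0$ as piecewise
constant functions of $\zeta$. Set
\[
\pi=p-p_0,\qquad q=(u-u_0,\,m-m_0),\qquad c=\gamma p_0^{1+1/\gamma},\qquad
\kappa^2=\delta/c .
\]
The problem becomes \eqref{tra}, together with
\begin{equation}\label{lin2}
m_0h_{tt}+\pi_\zeta=f_1,\qquad h_\zeta+\kappa^2m_0\pi=\kappa^2f_2,\qquad
\pi|_{\zeta=\pm t}\mp2m_0\varphi_t=f_3 .
\end{equation}
Here
\[
f_2=m_0\pi+c\Psi,\qquad f_3=p^\sharp-p_0\mp2m_0\varphi_t,\qquad
f_5=(u^\sharp-u_0,\,m^\sharp-m_0),
\]
while $f_1,f_4$ are given by \eqref{f} with $1-m$, $\pi_\sigma$, $\ve\sigma^2$
replaced by $m_0-m$, $\pi_\zeta$, $\delta$.

\smallskip
{\bf 2.} The substitution $s=t$, $\sigma^2=|\zeta|$ turns each unknown into a
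pair of series that are even in $\sigma$. Lemmas \ref{l:sp} and \ref{l:tra}
apply to them, with $t_*=0$. We replace \eqref{kn} by
$\|f\|_\kappa=\|f\|_{0,0}+\kappa\|f\|_{0,1}$, for which Lemma \ref{l:sp} holds
with the same proof. We claim that, for small $\kappa\ge0$, \eqref{lin2} has a
unique solution with $h=O_2$ and with $h,\pi$ continuous at $\zeta=0$, and that
\begin{equation}\label{main2}
\|h\|_{2,2}+\|\pi\|_\kappa+\|\pi_\zeta\|_{-2,0}\le
C\big(\|f_1\|_{-2,0}+\kappa\|f_2\|_{0,1}+\|f_3\|_{0,1}\big).
\end{equation}

Let $\pi$ and $h$ be homogeneous of degrees $n$ and $n+1$ in $(t,\zeta)$. Define
$\E,\F,\cG$ as in Lemma \ref{l:lin}, without the factors $\sigma$ and with
$\pi_\zeta$ in place of $\pi_\sigma$. For $n\ge1$ put $U=nh_t$ and
$\Lambda=\kappa n$. On the segment $t=1$, $|\zeta|\le1$, we have
\[
h_{tt}=U-\zeta h_{t\zeta},\qquad \pi_t=n\pi-\zeta\pi_\zeta,\qquad
(n+1)h=h_t+\zeta h_\zeta .
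\]
By \eqref{lin2}, $h_{t\zeta}$ and $nh_\zeta$ are $O(\cG)$. Hence $h_{tt}$ and
$n(n+1)h$ equal $U+O(\cG)$, and
\[
\pi_\zeta+m_0U=O(\cG),\qquad
U_\zeta+m_0\Lambda^2\pi=\Lambda\kappa(\partial_tf_2+m_0\zeta\pi_\zeta)
=\Lambda\,O(\cG).
\]
At $\zeta=\pm1$ the boundary conditions give $n\pi=\pm2m_0U+O(\cG)$. Lemma
\ref{l:ode}, with $k=\Lambda$, yields $|U|+\Lambda|\pi|\le C\cG$. As before, this
implies $\E\le C\cG$, and so $\E\le C\F$. For $n=0$, $\pi$ and $h_t$ are
constants, and the two conditions $\pi=\pm2m_0h_t+O(\cG)$ give the same bound.
Finally, the differential equations leave two constants $h(1,0)$, $\pi(1,0)$
free. By the estimate, the two boundary conditions determine them. This proves
the claim.

\smallskip
{\bf 3.} We use the norm on the left of \eqref{main2}, plus $\|q\|_{0,1}$. The
bounds for $f_1,f_4$ in Step 2 of Section \ref{s:fix} hold with $\A^{-2}_0$ in
place of $\A^{-1}_0$, and with
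$\|\delta\nabla\pi\|_{-2,0}\le C\eta\|\pi\|_\kappa$. The derivatives
$\partial f_2/\partial\pi$ and $\partial f_3/\partial\varphi_t$ vanish at zero.
Moreover $\|\varphi_t\|_{0,1}\le\|h\|_{2,2}$ and
$\|(\varphi,\nabla\varphi)\|_{0,1}\le C\eta\|h\|_{2,2}$. The maps $f_i$ thus obey
the same bounds as in that step. The contraction argument gives an analytic
solution on a domain independent of $\ve$, including $\ve=0$. The gas enters the
layer through both shocks and is compressed by them, so they are entropy
admissible.

Since $h-h|_{\zeta=0}=O(\delta)$, the argument of Section \ref{s:rate} gives
\eqref{rate} with $C\delta$ on the right. The convergence follows as in Theorem
\ref{t:lim}, with $\Pi$ given by \eqref{Pi} and the integrals taken over
$|\zeta|<t$. The problem with $\ve=\delta=0$ does not contain $\gamma$.

\smallskip
{\bf 4.} If the limit solves \eqref{SP} near the origin, then $\dv\Pi=0$ there.
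Test this identity with the fields $\chi(t,x)N(t,y)$. Since $\Pi N=0$, we obtain
\[
\int_{-t}^t m\,\nabla^2H(u-u^*,u-u^*)\,d\zeta=0,
\]
where $u^*$ is the horizontal part of $\bv^*$. Call $m_0^\pm$ the two values of
$m_0$. At $y=0$ the left side equals
\[
t\,\frac{m_0^+m_0^-}{m_0^++m_0^-}\,D^2g(0)(u^+-u^-,u^+-u^-)+O(t^2).
\]
This contradicts \eqref{curv}.
\end{proof}

\appendix
\section{An estimate for ordinary differential equations}

\begin{lemma}\label{l:ode}
Let $\Lambda\ge0$, and let $k(x)$ be either $\Lambda$ or $\Lambda|x|$. Assume
$c^{-1}\le m(x)\le c$. Let $P,U$ be Lipschitz functions on $[-1,1]$ such that
\[
|P'+mU|\le\cG,\qquad |U'+mk^2P|\le k\,\cG\quad\text{a.e.},\qquad
\pm(PU)(\pm1)\ge-\frac{\cG^2}{1+\Lambda}.
\]
Then $|U|+k|P|\le C\cG$ on $[-1,1]$, where $C$ depends only on $c$.
\end{lemma}

\begin{proof}
{\bf 1.} By scaling we may take $\cG=1$. Set $Q=kP$, $J=PU$ and
$L(x)=1+\sqrt\Lambda+k(x)$. Then
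\begin{equation}\label{J}
J'\le-m(U^2+Q^2)+|U|+|Q|\le c-\frac{U^2+Q^2}{2c}\le c-\frac kc|J| .
\end{equation}
We integrate from $-1$ to bound $J$ from above, and from $1$ to bound it from
below. This gives
\[
|J(x)|\le\frac1{1+\Lambda}
+c\int_{-1}^1\exp\Big(-\frac1c\Big|\int_x^{x'}k\Big|\Big)dx' .
\]
For both choices of $k$ one has
$\big|\int_x^{x'}k\big|\ge\frac14\max\{k(x)|x'-x|,\ \Lambda|x'-x|^2\}$. Hence
$|J|\le C/L$.

\smallskip
{\bf 2.} Fix $x_0$ and let $L_0=L(x_0)$. Choose an interval $I\ni x_0$ of length
$1/L_0$, contained in $[0,1]$ or in $[-1,0]$. On $I$ we have
$|k-k(x_0)|\le\sqrt\Lambda$, so that $k\le L_0$ and $L\ge L_0/2$. Integrating
\eqref{J} over $I$, we find that the averages of $U^2$ and $Q^2$ on $I$ are at
most $C$. Since $|U'|\le L_0(1+c|Q|)$, the oscillation of $U$ on $I$ is also at
most $C$. Thus $|U(x_0)|\le C$ for every $x_0$.

It follows that $|P'|\le C$, and so $k|P-P(x_0)|\le C$ on $I$. The average of
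$k^2P(x_0)^2$ on $I$ is therefore at most $C$. The average of $k^2$ on $I$ is at
least $k(x_0)^2/3$, which gives $|Q(x_0)|\le C$.
\end{proof}

\end{document}
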